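\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\mathsf{C}}
\newcommand{\unif}{\mathrm{unif}}
\DeclareMathOperator{\clip}{clip}

\title{Uniform Codes and the Zero-Capacity Problem for Synchronization Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

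\begin{document}

\begin{abstract}
Jeong and Pernice proved that uniformly random codes have positive rate on the deletion channel whenever its capacity is positive. We prove this for every indecomposable finite-state channel that replaces each input letter by a random word of finite mean length. Either $N$ uses of such a channel carry at most $2\log N+O(1)$ nats under every input, or uniform codes achieve a positive rate. The class contains Dobrushin's memoryless synchronization channels, channels with Markov bursts of insertions and deletions, and nanopore-type channels.

In the memoryless case we obtain a single-letter criterion. The capacity is zero if and only if the output, read from the left or else read from the right, is the beginning of a process that does not depend on the input.

The moment assumption is sharp. We exhibit an insertion--substitution channel, with finite moments of every order below one, whose capacity is positive and whose uniform capacity is zero.
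\end{abstract}

\maketitle

\section{Introduction}

A \emph{synchronization channel} has a finite input alphabet $\cX$, a finite output alphabet $\cY$ and a finite set of states $\cS$. When it reads the letter $X_i$ in state $S_i$, it emits a possibly empty word $V_i\in\cY^*$ and moves to a state $S_{i+1}$. The pair $(V_i,S_{i+1})$ is drawn from a law that depends only on $(X_i,S_i)$. On input $X=X_1\cdots X_N$ the receiver sees
\[
Y=V_1V_2\cdots V_N,
\]
without the boundaries between the words. The initial state is arbitrary. Except in Theorem~\ref{thm:sharp}, we make two assumptions.

\medskip
\noindent\textbf{Finite mean.} For every letter and state, the emitted word has finite expected length.

\medskip
\noindent\textbf{Indecomposability.} There is an $r$ such that, for each input word of length $r$, some state is reached with positive probability from every initial state.

\medskip
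The second is the usual condition for finite-state channels \cite{Gal68}. It is automatic if the channel is \emph{memoryless}, that is, if $|\cS|=1$. For a law $\pi$ on $\cX$ we put
\[
\Capa:=\limsup_{N\to\infty}\frac1N\max_X I(X;Y),\qquad
\Capa_\pi:=\liminf_{N\to\infty}\frac1N I(X;Y)\quad\text{with }X\sim\pi^{\otimes N}.
\]
The first quantity is the \emph{capacity}. For uniform $\pi$, the second is the \emph{uniform capacity} $\Capa_\unif$. This paper determines when they vanish.

\subsection{Connections}

\subsubsection{Uniform codes}
On a discrete memoryless channel, $\Capa=0$ exactly when all letters have the same output law. For binary inputs, $\Capa_\unif$ is then always a fixed fraction of $\Capa$ or more \cite{SF04}. Both facts fail when synchronization is lost. For the binary deletion channel with deletion probability $p\to1$, we have $\Capa\ge c(1-p)$ \cite{MD06}, while $\Capa_\unif=o(1-p)$ \cite{DSV12}.

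The classical bounds for random codes \cite{Gal61,Zig69,DG01} become trivial beyond a certain noise level. This left open the possibility of a threshold past which uniform codes fail although other codes still work. Pernice, Isik and Weissman \cite{PIW24} conjectured that the deletion channel has no such threshold, and Jeong and Pernice \cite{JP26} proved it. The preprint \cite{Cub26} studies the cubic order of the resulting rate as $p\to1$.

The proof in \cite{JP26} uses two features of deletions: the majority of an output block tends to agree with that of its input block, and block lengths are sharply concentrated. A general channel has neither feature.

\subsubsection{General synchronization errors}
The memoryless channels above are those of Dobrushin \cite{Dob67}. They include all combinations of independent insertions, deletions, repetitions and substitutions; see \cite{CR21} for a survey. States allow errors that come in Markov bursts. They also allow errors that depend on the last few letters read, as in models of nanopore sequencing \cite{MDK18}. We know of no earlier characterization of the channels of zero capacity, even in Dobrushin's class.

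\subsubsection{Directed polymers}
As explained in \cite{JP26}, the likelihood of $Y$ given $X$ is a polymer partition function whose paths are alignments. Positivity of $\Capa_\unif$ is then a gap between a planted and an annealed free energy. With independent weights, the nearest-neighbor planar polymer has a quenched--annealed gap at every temperature \cite{CV06,Lac10}, whereas heavy-tailed steps can create a weak disorder phase \cite{Com07}. Our results give the corresponding picture for channels, where the weights are generated by two strings and are far from independent.

\subsection{Our results}
Fix a law $\pi$ of full support, and run the channel in its stationary regime on a two-sided i.i.d.\ input with law $\pi$. Let $\nu(z)$ be the frequency of a word $z$ in the output. Let $N_z^{(n)}$ count the occurrences of $z$ that start inside $V_{-n}\cdots V_n$. The \emph{response} of $z$ to an input word $u\in\cX^h$ is
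\begin{equation}\label{eq:response}
\Lambda_z(u):=\lim_{n\to\infty}\E\Big[N_z^{(n)}-\nu(z)\,|V_{-n}\cdots V_n|\;\Big|\;X_1\cdots X_h=u\Big].
\end{equation}
Section~\ref{sec:prelim} defines $\nu$ precisely and shows that the limit exists.

\begin{theorem}[No threshold for uniform codes]\label{thm:main}
Consider an indecomposable synchronization channel with finite mean, and let $\pi$ have full support.
\begin{enumerate}
\item[(i)] If every response is zero, then $I(X;Y)\le 2\log N+O(1)$ uniformly over all laws of $X\in\cX^N$.
\item[(ii)] If some response is nonzero, then there are $R>0$ and sets $\cG(x)\subseteq\cY^*$, $x\in\cX^N$, such that for $X\sim\pi^{\otimes N}$ and large $N$,
\begin{equation}\label{eq:test}
\Prob\big(Y\in\cG(X)\big)=1-o(1),\qquad \sup_{y\in\cY^*}\Prob\big(y\in\cG(X)\big)\le e^{-RN}.
\end{equation}
Random codes with i.i.d.\ letters of law $\pi$ then achieve every rate below $R$, and $\Capa_\pi\ge R$.
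\end{enumerate}
In particular, $\Capa_\unif>0$ if and only if $\Capa>0$.
\end{theorem}

For a memoryless channel, the alternative can be read off from a single use. Write $W_a$ for the law of the word emitted on the letter $a$.

\begin{definition}[Blind channels]
A memoryless channel is \emph{forward blind} if there is a random infinite word $Z$ with the following property: for every $a\in\cX$, if $V\sim W_a$ is independent of $Z$, then $VZ$ has the same law as $Z$. The channel is \emph{backward blind} if reversing all emitted words makes it forward blind.
\end{definition}

\begin{theorem}[Channels of zero capacity]\label{thm:blind}
A memoryless channel with finite mean has zero capacity if and only if it is forward blind or backward blind. In every other case, $\Capa_\pi>0$ for all $\pi$ of full support.
\end{theorem}

For example, let $W_0$ be uniform on $\{0,1\}$, and let $W_1$ give the words $0,10,11$ probabilities $\frac12,\frac14,\frac14$. This channel is forward blind, with $Z$ a sequence of fair bits, so its capacity is zero. It is not backward blind. Thus neither alternative can be dropped.

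On the other hand, suppose that the first output letter depends on the first input letter, and the last on the last. Then uniform codes have positive rate. For the deletion channel this recovers \cite[Corollary 1.2]{JP26}. If the $W_a$ are given by finite lists of rational probabilities, each kind of blindness is an equality between hidden Markov processes. Positivity of the capacity can therefore be decided in polynomial time by the equivalence test of \cite{Tze92}.

Once the mean is infinite, uniform codes can fail.

\begin{theorem}[Sharpness of the moment condition]\label{thm:sharp}
There is a binary memoryless insertion--substitution channel with $\E|V_1|^s<\infty$ for all $s<1$, such that $\Capa>0$ but $I(X;Y)=O(\log N)$ for uniform $X$.
\end{theorem}

These results decide when the rates are positive. They do not give the formula for the uniform capacity of the deletion channel sought in \cite{JP26}, and they do not improve the numerical bounds for that channel.

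\subsection{Outline of the proofs}
If all responses vanish, every input produces the same word frequencies. Repeating one input many times then shows that its output law is at most $O(N)$ times $\nu$, which gives Theorem~\ref{thm:main}(i). For Theorem~\ref{thm:blind}, we concatenate shortest witnesses to the failure of the two kinds of blindness. The response of the resulting word to two adjacent letters has a mixed difference that factors into two nonzero terms.

The main work is in Theorem~\ref{thm:main}(ii). As in \cite{JP26}, and in the alignment tests of \cite{HPP18}, we correlate block statistics and take a union bound over coarse alignments. A nonzero response suggests counting $u$ in an input block and $z$ in the matching output block. In blocks of length about $2^k$, the signal has size $2^{k/2}$. But a single emitted word can change the count of $z$ by an amount comparable to its length. Under a first moment assumption such words can overwhelm the signal, and they can occur at every scale.

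We therefore average the count over successive dyadic scales and clip it after each step, at thresholds adapted to the tail of the word length. A word of length $\ell$ then has influence roughly $\sqrt\ell$, while at a typical position no clipping occurs at any scale. The clipped count yields $k^{-o(1)}$ nats per block. For infinitely many $k$, the coarse alignment costs only $k^{-c}$ nats per block, and this proves the theorem.

\subsection{Notation and conventions}
Logarithms are natural unless a base is shown. We write $\theta$ for the shift that removes the first letter of an infinite word, and $\clip_a$ for the projection of $\mathbb R$ onto $[-a,a]$. The positive constants $c,C$ may change from line to line. They depend only on the channel and $\pi$, and in Sections~\ref{sec:count} and~\ref{sec:rate} also on two fixed words $u,z$.

\subsection{Organization}
Section~\ref{sec:zero} proves Theorem~\ref{thm:main}(i) and deduces Theorem~\ref{thm:blind} from Theorem~\ref{thm:main}. Section~\ref{sec:count} constructs the clipped count, and Section~\ref{sec:rate} uses it to prove Theorem~\ref{thm:main}(ii). Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. Section~\ref{sec:open} lists open problems.

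\section{Channels of Zero Capacity}\label{sec:zero}

\subsection{Coupling and the stationary output}\label{sec:prelim}
Let $V^*$ be the word emitted from a uniformly chosen state on a uniformly chosen letter, and put $L:=|V^*|$. Then $\E L<\infty$. The conditional law of any $V_i$ given the past is at most $C$ times the law of $V^*$.

\begin{lemma}[Coupling]\label{lem:couple}
Two runs of the channel on the same input, from any two initial states, can be coupled so that they agree after a finite step $\sigma$ and, for every $\gamma:\cY^*\to[0,\infty)$,
\[
\E\sum_{i\le\sigma}\big(\gamma(V_i)+\gamma(V_i')\big)\le C\,\E\gamma(V^*).
\]
\end{lemma}

\begin{proof}
Let the runs be independent until their states coincide, and identical afterwards. They meet with probability at least $c$ in any $r$ consecutive steps, so $\E\sigma\le C$. The event $\{\sigma\ge i\}$ is determined before step $i$. Hence the $i$th term contributes at most $C\,\Prob(\sigma\ge i)\,\E\gamma(V^*)$.
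\end{proof}

The two outputs differ only in prefixes of bounded expected length, and hence of bounded entropy. So changing the initial state changes $I(X;Y)$ by at most $C$.

For i.i.d.\ input, the lemma also shows that the states have a unique stationary law and that the stationary process $(S_i,X_i,V_i)_{i\in\mathbb Z}$ is mixing. We work with this process unless we say otherwise. Put $m:=\E|V_1|$. If $m=0$, the stationary channel emits nothing on any input. We then set all responses to zero, and Theorem~\ref{thm:main}(i) holds. Assume from now on that $m>0$.

For a bounded function $f$ on infinite words, a finite word $v$ and an infinite word $y$, write
\[
f[v\,|\,y]:=\sum_{0\le t<|v|}f(\theta^t(vy)),\qquad f[i,j]:=f[V_i\cdots V_j\,|\,V_{j+1}V_{j+2}\cdots].
\]
The formula $\nu(f):=\E f[1,1]/m$ defines a probability measure on infinite words. It is shift invariant, since $(f\circ\theta-f)[1,1]=f(V_2V_3\cdots)-f(V_1V_2\cdots)$ has mean zero. Let $\1_z$ be the indicator of beginning with $z$, and put $\nu(z):=\nu(\1_z)$. The random variable in \eqref{eq:response} is $\phi[-n,n]$ for $\phi=\1_z-\nu(z)$.

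Given $u\in\cX^h$, we build a \emph{modified run} as follows. It agrees with the stationary run up to step $0$, and reads $u$ in steps $1,\dots,h$. Afterwards it reads the same letters as the stationary run, and the two are coupled by Lemma~\ref{lem:couple}. The modified run has the stationary law conditioned on $X_1\cdots X_h=u$. The original and modified outputs have the form
\begin{equation}\label{eq:modified}
w\,v\,y\qquad\text{and}\qquad w\,v'\,y,\qquad\text{with}\quad\E\big(|v|+|v'|\big)<\infty,
\end{equation}
where $w=\cdots V_{-1}V_0$ and $y$ is the common output after the runs meet. Let $w_s$ be the suffix of $w$ of length $s$. For $f$ depending on finitely many letters, define the finite sum
\[
\Delta f:=\sum_{s\ge1}\big(f(w_sv'y)-f(w_svy)\big)+f[v'\,|\,y]-f[v\,|\,y].
\]
Telescoping gives
\begin{equation}\label{eq:Delta}
\Delta(f\circ\theta)=\Delta f,\qquad \Delta1=|v'|-|v|.
\end{equation}
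The difference between the two values of $\phi[-n,n]$ is at most $|z|+|v|+|v'|$ in absolute value, and it equals $\Delta\phi$ for large $n$. Thus the limit \eqref{eq:response} exists and
\begin{equation}\label{eq:LambdaDelta}
\Lambda_z(u)=\E\,\Delta\phi.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
Condition on $X_1\cdots X_h=u$, and write $\phi[-n,n]=\phi[-n,0]+\phi[1,h]+\phi[h+1,n]$. The first term has mean within $|z|$ of zero, by \eqref{eq:modified}. The third has mean within $C$ of zero, by Lemma~\ref{lem:couple}. Since $\Lambda_z(u)=0$, the number $N_z$ of occurrences of $z$ in $V_1\cdots V_h$ satisfies
\begin{equation}\label{eq:freq}
\E[N_z\mid X_1\cdots X_h=u]\le Ch\,\nu(z)+|z|+C.
\end{equation}

Fix $u_0\in\cX^r$ and a state $s_0$ that is reached from every state on input $u_0$ with probability at least $c$. For $x\in\cX^N$, let $W(z\,|\,x)$ be the probability that input $x$ produces output $z$ from state $s_0$. For nonempty $z$, apply \eqref{eq:freq} to $u=(u_0x)^K$. Its left side is at least $cK\,W(z\,|\,x)$. Dividing by $K$ and letting $K\to\infty$ gives
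\[
W(z\,|\,x)\le CN\,\nu(z).
\]
This also holds for the empty word.

Now let $X$ have any law, and start from $s_0$. The function $Q(z):=\Prob(|Y|=|z|)\,\nu(z)$ is a probability mass function on $\cY^*$. Hence
\[
I(X;Y)\le\E\log\frac{W(Y\,|\,X)}{Q(Y)}\le\log(CN)+H(|Y|)\le2\log N+C,
\]
because $H(|Y|)\le1+\log(1+\E|Y|)$. Any other initial state changes only the constant.\qed

\subsection{Proof of Theorem~\ref{thm:blind}}
Suppose that the channel is forward blind, and append an independent copy of $Z$ to the output. By induction on $N$, the word $YZ$ has the law of $Z$ for every input. Since $Y$ is determined by $YZ$ and $|Y|$, we get $I(X;Y)\le H(|Y|)=O(\log N)$. The backward blind case follows by reversal.

Suppose that the channel is blind in neither direction. In particular $m>0$. Put
\begin{align*}
\nu_b^+(z)&:=\Prob(V_2V_3\cdots\text{ begins with }z\mid X_2=b),\\
\nu_a^-(z)&:=\Prob(\cdots V_0V_1\text{ ends with }z\mid X_1=a).
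\end{align*}
If $\nu_b^+$ did not depend on $b$, then $Z=V_3V_4\cdots$ would show that the channel is forward blind. So there is a shortest word $z^+$ for which $\nu_b^+(z^+)\ne\nu_{b'}^+(z^+)$ for some $b,b'$. Choose $z^-,a,a'$ in the same way for $\nu^-$, and let $z:=z^-z^+$.

We split $\phi[-n,n]$ at the junction between $V_1$ and $V_2$. The occurrences and letters lying to its left contribute a term whose law does not depend on $X_2$. Those lying to its right contribute a term whose law does not depend on $X_1$. Both terms cancel in a mixed difference, and only the occurrences that straddle the junction remain. The two sides are independent given $X_1,X_2$, so
\[
\Lambda_z(ab)-\Lambda_z(a'b)-\Lambda_z(ab')+\Lambda_z(a'b')
=\sum_{z=z_1z_2}\big(\nu_a^-(z_1)-\nu_{a'}^-(z_1)\big)\big(\nu_b^+(z_2)-\nu_{b'}^+(z_2)\big).
\]
By minimality, a term vanishes unless $|z_1|\ge|z^-|$ and $|z_2|\ge|z^+|$. Exactly one term is left, and it is nonzero. Thus some response is nonzero, and Theorem~\ref{thm:main}(ii) applies.\qed

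\section{The Clipped Count}\label{sec:count}

\subsection{Definitions and notation}
Fix $z$ and $u\in\cX^h$ with nonzero response. Choose the sign in $\phi:=\pm(\1_z-\nu(z))$ so that $\Lambda:=\E\,\Delta\phi>0$. We measure the tail of $L$ at scale $2^k$ by
\[
\eps_k:=2^k\,\E\min\big\{(L/2^k)^2,\ (L/2^k)^{1/2}\big\}.
\]
Summing the two geometric series over $2^k>L$ and $2^k\le L$ gives
\begin{equation}\label{eq:summable}
\sum_{k\ge0}\eps_k\le6\,\E L<\infty.
\end{equation}

The construction has two parameters: a small $\eta>0$, and a large integer $k_0$ with $2^{k_0}\ge|z|$. The constants $c,C$ depend on neither.

\begin{definition}[Thresholds]
Put $g_k:=2^k$ for $0\le k\le k_0$. Write $g(0):=0$ and $g(\ell):=g_{\lceil\log_2\ell\rceil}$ for $\ell\ge1$. For $k\ge k_0$, given $g_0,\dots,g_k$, let
\[
\omega_k:=2^kg_k^{-2}\,\E\,g(L\wedge2^k)^2.
\]
Call $k$ \emph{steep} if $\omega_k>\eta/\log k$. Put $g_{k+1}:=\frac32g_k$ if $k$ is steep, and $g_{k+1}:=\sqrt2\,g_k$ otherwise. Finally, let $a_k:=g_k/2^k$.
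\end{definition}

Thus $a_{k_0}=1$, and for $k\ge k_0$ and $\ell\le2^k$ we have
\begin{equation}\label{eq:ratios}
\frac{a_k}{2}\le a_{k+1}\le\frac{3a_k}{4},\qquad \sum_{j\ge k}a_j\le4a_k,\qquad \frac{g(\ell)}{g_k}\le\sqrt{\frac{2\ell}{2^k}}.
\end{equation}

\begin{lemma}[Few steep scales]\label{lem:steep}
We have $\sum_{k\text{ steep}}\omega_k\le54\sum_{k\ge k_0}\eps_k$. For fixed $\eta$ and $k_0$, we have $g_k=2^{k/2}k^{o(1)}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Note that $\omega_{k_0}\le4\eps_{k_0}$. Splitting on the event $L>2^k$ gives
\[
\omega_{k+1}\le\frac{2g_k^2}{g_{k+1}^2}\,\omega_k+2^{k+1}\Prob(L>2^k)\le\omega_k-\frac{\omega_k}{9}\1\{k\text{ steep}\}+2\eps_k.
\]
Summing proves the first claim. It follows that $\sum_{k\text{ steep}}1/\log k<\infty$. By Kronecker's lemma there are $o(\log k)$ steep scales below $k$, and so $g_k^2=2^{k+k_0}(9/8)^{o(\log k)}$.
\end{proof}

\begin{definition}[Clipped count]
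Put $\phi_{k_0}:=\phi$. For $k\ge k_0$, let
\[
A_k:=2^{-k}\sum_{0\le t<2^k}\phi_k\circ\theta^t,\qquad
c_{k+1}:=\nu\big(\clip_{a_{k+1}}A_k\big),\qquad
\phi_{k+1}:=\clip_{a_{k+1}}A_k-c_{k+1}.
\]
\end{definition}

By induction, $\phi_k$ depends only on the first $2^k$ letters, $|\phi_k|\le2a_k$, and $\nu(\phi_k)=0$.

\subsection{The influence of one word}

\begin{lemma}[Influence bound]\label{lem:influence}
Let $k\ge k_0$. Erasing one emitted word of length $\ell$ changes any sum $\phi_k[i,j]$ by at most $C\ell$. If $\ell\le2^k$, it changes the sum by at most $Cg(\ell)$.
\end{lemma}

\begin{proof}
Let the erased word be $v$, with $\ell\ge1$. Let $w$ and $y$ be the output to its left and right, and put
\[
D_k:=\sum_{s\ge1}\big|\phi_k(w_svy)-\phi_k(w_sy)\big|.
\]
The change is at most $D_k+2a_k\ell$. Directly, $D_{k_0}\le|z|$ and $D_k\le4g_k$.

Compare the sums that define $A_k(w_svy)$ and $A_k(w_sy)$. Their terms at positions in $w$ differ by terms of $D_k$, and each term of $D_k$ arises for $2^k$ values of $s$. If $s<2^k$, there are also terms from the first $2^k-s$ positions of $vy$ and of $y$. These two lists agree except for at most $\ell$ terms in each, so their sums differ by at most $4a_k\ell$. Clipping is a contraction, and therefore
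\[
D_{k+1}\le D_k+4a_k\ell.
\]
By \eqref{eq:ratios}, $D_k\le D_e+16a_e\ell$ whenever $k_0\le e\le k$. The choice $e=k_0$ gives the bound $C\ell$, which is at most $Cg(\ell)$ if $\ell\le2^{k_0}$. For $2^{k_0}<\ell\le2^k$, the choice $e=\lceil\log_2\ell\rceil$ bounds the change by $22g(\ell)$.
\end{proof}

\begin{lemma}[Martingale decomposition]\label{lem:martingale}
Let $\gamma\ge0$ be bounded. Suppose that erasing any one argument $v_i$ changes $F(v_1,\dots,v_n)$ by at most $\gamma(v_i)$. Then $F(V_1,\dots,V_n)-\E F$ is a sum of $n+1$ martingale differences. Each is bounded by $C\sup\gamma$, and has conditional $p$th moment at most $C\,\E\gamma(V^*)^p$ for $p=2,4$.
\end{lemma}

\begin{proof}
Reveal $S_1$, and then the steps in order. The conditional mean of $F$ after step $i$ is a function of $(V_1,\dots,V_i,S_{i+1})$. Erasing $V_i$ changes this function by at most $\gamma(V_i)$. Replacing $S_{i+1}$ by a fixed state changes it by at most $C\,\E\gamma(V^*)$, by Lemma~\ref{lem:couple}. After both changes its value is known before step $i$. So the $i$th difference is at most $\gamma(V_i)+C\,\E\gamma(V^*)$ in absolute value. The difference caused by revealing $S_1$ is likewise at most $C\,\E\gamma(V^*)$.
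\end{proof}

Taking $\gamma(v)=|v|\wedge2^k$, we obtain in particular
\begin{equation}\label{eq:lengthvar}
\operatorname{Var}\sum_{i=1}^n\big(|V_i|\wedge2^k\big)\le Cn\,2^k\eps_k.
\end{equation}

\subsection{Clipping is rare}
Number the output positions so that $V_1V_2\cdots$ starts at position $0$. The value of a function at a position means its value on the infinite word that starts there.

\begin{definition}[Calm outputs]
The output is \emph{calm at scale $k$} if the sum of $\phi_k$ over every interval of positions in $[-2^{k+2},2^{k+2})$ is at most $g_k/2$ in absolute value. It is \emph{calm} if this holds for all $k\ge k_0$.
\end{definition}

For a calm output, $|A_k|\le a_k/2\le a_{k+1}$ at all positions in $[-2^{k+1},2^{k+1}]$. So no clipping occurs there.

\begin{proposition}[Calmness]\label{prop:calm}
There is a choice of $\eta>0$ for which, as $k_0\to\infty$,
\[
\Prob(\text{the output is calm})\to1\qquad\text{and}\qquad\sum_{k>k_0}|c_k|\to0.
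\]
\end{proposition}

\begin{proof}
We first show that, for all $k\ge k_0\ge C$,
\begin{equation}\label{eq:calm}
\Prob(\text{not calm at scale }k)\le C\big(e^{-c/\omega_k}+\eps_k\big).
\end{equation}
Let $n:=\lfloor2^k/(64m)\rfloor$. Divide the steps into consecutive groups of $n$, one of which is $\{1,\dots,n\}$. Call a group \emph{regular} if its output has length between $2^k/128$ and $2^k/32$. A group contains a word longer than $2^k$ with probability at most $C\eps_k$. Also $n\,\E(|V_1|\wedge2^k)=(1+o(1))2^k/64$. By \eqref{eq:lengthvar} and Chebyshev's inequality, a group is irregular with probability at most $C\eps_k$.

Put $\lambda:=2^{-13}$. Suppose that the $512$ groups on each side of the origin are regular, and that the sum of $\phi_k$ over each is at most $2\lambda g_k$ in absolute value. These groups cover $[-2^{k+2},2^{k+2})$. In any interval, the whole groups contribute at most $g_k/4$, and each of the two partial groups at most $g_k/16$. So the output is calm at scale $k$. It thus suffices to bound $\Prob(|F|>2\lambda)$, where $F:=\phi_k[1,n]/g_k$. Note that $\E F=0$.

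We use the truncation method of Fuk and Nagaev \cite{FN71}. Let $\rho\in(0,1)$ be a small constant. Define $\widetilde F$ in the same way as $F$, after erasing every word longer than $\rho2^k$ and replacing the output after step $129n$ by a fixed infinite word. Let $B$ be the event that one of the first $129n$ words is longer than $\rho2^k$, or that one of the first $129$ groups is irregular. Then $\Prob(B)\le C\rho^{-2}\eps_k$, and $F=\widetilde F$ outside $B$. Hence
\[
|\E\widetilde F|\le4\cdot2^{-k}\sum_{i=1}^n\E\big[|V_i|;B\big].
\]
The lengths $|V_i|$ have a common integrable law and $\Prob(B)\to0$. So $|\E\widetilde F|\le\lambda$ once $k$ exceeds a constant depending on $\rho$.

By Lemma~\ref{lem:influence}, we may apply Lemma~\ref{lem:martingale} to $\widetilde F$ with $\gamma(v)=Cg(|v|)\1\{|v|\le\rho2^k\}/g_k$. By \eqref{eq:ratios} the differences are bounded by $C\sqrt\rho$, and we fix $\rho$ to make this at most $\lambda/4$. Their conditional second moments sum to at most $C\omega_k$, and their conditional fourth moments to at most $C\eps_k$. The inequality $e^x\le1+x+2x^2+x^4e^{|x|}$ now gives, for $s>0$ and some constant $C_1$,
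\[
\E e^{\pm s(\widetilde F-\E\widetilde F)}\le\exp\big(C_1s^2\omega_k+C_1s^4e^{s\lambda/4}\eps_k\big).
\]
Take $s:=\min\{\lambda/(2C_1\omega_k),\,(2/\lambda)\log(1/\eps_k)\}$. The first term in the exponent is at most $s\lambda/2$, and the second is bounded. Therefore
\[
\Prob\big(|\widetilde F-\E\widetilde F|>\lambda\big)\le Ce^{-s\lambda/2}\le C\big(e^{-c/\omega_k}+\eps_k\big),
\]
which proves \eqref{eq:calm}.

Let $\eta$ be half the constant $c$ in \eqref{eq:calm}. If $k$ is not steep, then $e^{-c/\omega_k}\le k^{-2}$. If $k$ is steep, we use $e^{-c/\omega_k}\le\omega_k/c$. By Lemma~\ref{lem:steep}, the output fails to be calm with probability at most $C\sum_{k\ge k_0}(k^{-2}+\eps_k)$, which tends to zero.

Finally, $\nu(A_k)=0$ by shift invariance, so $c_{k+1}=\nu(\clip_{a_{k+1}}A_k-A_k)$. The integrand is bounded by $2a_k$. It vanishes at every position of $V_1$ if the output is calm and $|V_1|\le2^{k_0}$. By the definition of $\nu$ and \eqref{eq:ratios},
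\[
\sum_{k>k_0}|c_k|\le\frac8m\,\E\Big[|V_1|\,;\ \text{not calm, or }|V_1|>2^{k_0}\Big]\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The response survives clipping}
Keep this value of $\eta$. For $k\ge k_0$, now put $n:=\lceil2^{k+2}/m\rceil$ and define
\begin{equation}\label{eq:stats}
T:=\clip_1\frac{\phi_k[1,n]}{10g_k},\qquad
\chi_i:=\frac{\1\{X_{i+1}\cdots X_{i+h}=u\}}{\pi^{\otimes h}(u)}-1,\qquad
\Xi:=\frac1{\sqrt n}\sum_{\substack{n/3\le i\le2n/3\\ h\mid i}}\chi_i.
\end{equation}
For large $k$, the variable $\Xi$ depends only on $X_1,\dots,X_n$. Its summands are independent, bounded and centered, so
\begin{equation}\label{eq:subg}
\E e^{s\Xi}\le e^{Cs^2}\qquad(s\in\mathbb R).
\end{equation}

\begin{proposition}[Block correlation]\label{prop:corr}
If $k_0$ is fixed and large enough, then $\E[\Xi T]\ge k^{-o(1)}$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix $i\in[n/3,2n/3]$, and translate the modified run \eqref{eq:modified} so that it reads $u$ just after step $i$. Let $T'$ be the value of $T$ in that run. Then $\E[\chi_iT]=\E[T'-T]$. Changing the emitted words one at a time and using Lemma~\ref{lem:influence}, we always have
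\begin{equation}\label{eq:crude}
10g_k\,|T'-T|\le C\big(|v|+|v'|\big).
\end{equation}

Let $E_1$ be the event that $|v|,|v'|\le2^{k_0}$ and both outputs are calm, with the origin placed at the end of $w$. The modified run has bounded density with respect to the stationary law. So $\Prob(E_1)\to1$ as $k_0\to\infty$, by Proposition~\ref{prop:calm}.

For $j\ge k_0$, the only positions that contribute to $\Delta\phi_{j+1}$ or $\Delta A_j$ are those of $v$ and $v'$ and the last $2^{j+1}$ positions of $w$. On $E_1$ no clipping occurs at them. Hence \eqref{eq:Delta} gives $\Delta\phi_{j+1}=\Delta\phi_j-c_{j+1}(|v'|-|v|)$, and
\begin{equation}\label{eq:linear}
\Delta\phi_k=\Delta\phi-\big(|v'|-|v|\big)\sum_{k_0<j\le k}c_j\qquad\text{on }E_1.
\end{equation}

Let $E_2$ be the event that $|V_1\cdots V_i|\ge2^k$, that the runs meet by step $n$, and that steps $1,\dots,n$ emit at most $5\cdot2^k$ letters in each run. By the ergodic theorem, $\Prob(E_2)\to1$ as $k\to\infty$, uniformly in $i$. On $E_2$ the clipping in \eqref{eq:stats} is inactive, and $10g_k(T'-T)=\Delta\phi_k$. Combining this with \eqref{eq:crude} and \eqref{eq:linear},
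\[
\big|10g_k\,\E[\chi_iT]-\Lambda\big|\le C\,\E\big[1+|v|+|v'|\,;\,(E_1\cap E_2)^c\big]+\E\big(|v|+|v'|\big)\sum_{j>k_0}|c_j|.
\]
The law of $|v|+|v'|$ is integrable and does not depend on $i$, $k$ or $k_0$. We can therefore fix $k_0$ so that the right side is at most $\Lambda/2$ for all large $k$. Summing over $i$ gives $\E[\Xi T]\ge c\,2^{k/2}/g_k$. Lemma~\ref{lem:steep} completes the proof.
\end{proof}

\section{Proof of the Positive Rate}\label{sec:rate}

\subsection{Counting coarse alignments}
The receiver does not know where the blocks end. The next lemma provides a short list of approximate endpoints. It plays the role of the standardization step in \cite{JP26}; positions are also rounded to a grid in \cite{Cub26}. We need a version that uses only a logarithmic moment.

\begin{lemma}[Few coarse alignments]\label{lem:clocks}
Let $K\ge1$, $q>0$, $\mu\in\mathbb R$ and $0<\beta\le1$. There is a family $\cZ$ of at most $e^{5K\sqrt\beta}$ real sequences $(\hat\tau_0,\dots,\hat\tau_K)$ with the following property. If $\tau_0=0$ and
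\begin{equation}\label{eq:clock}
\sum_{b=1}^K\log\Big(1+\frac{|\tau_b-\tau_{b-1}-\mu|}{q}\Big)\le\beta K,
\end{equation}
then some $\hat\tau\in\cZ$ satisfies $\max_b|\hat\tau_b-\tau_b|\le q$.
\end{lemma}

\begin{proof}
Let $\cZ$ consist of the sequences $\hat\tau_b=b\mu+qJ_b$, where the $J_b$ are integers, $J_0=0$, and $\sum_b\log(1+|J_b-J_{b-1}|)\le\beta K$. For $s:=2/\sqrt\beta\ge2$,
\[
|\cZ|\le e^{s\beta K}\Big(\sum_{j\in\mathbb Z}(1+|j|)^{-s}\Big)^K\le\exp\big(K(s\beta+6\cdot2^{-s})\big)\le e^{5K\sqrt\beta}.
\]
Given $\tau$, let $U$ be uniform on $[0,1)$ and put $J_b:=\lfloor U+(\tau_b-b\mu)/q\rfloor$. Then $|b\mu+qJ_b-\tau_b|\le q$. The increment $J_b-J_{b-1}$ is the floor or ceiling of $d_b:=(\tau_b-\tau_{b-1}-\mu)/q$, and has mean $d_b$. So its absolute value has mean $|d_b|$. By Jensen's inequality and \eqref{eq:clock}, some value of $U$ gives a member of $\cZ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
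Fix $k_0$ as in Proposition~\ref{prop:corr}. By \eqref{eq:summable}, there are arbitrarily large $k$ with $\eps_k\le1/k$. We fix a large such $k$, take $n$ as in \eqref{eq:stats}, and set
\[
\delta:=\E[\Xi T]\ge k^{-o(1)},\qquad q:=k^{-1/4}2^k,\qquad\beta:=k^{-1/5},\qquad\mu:=n\,\E\big(|V_1|\wedge2^k\big).
\]
Let $K:=\lfloor N/(2n)\rfloor$, and let $\cZ$ be the family from Lemma~\ref{lem:clocks}. Write $\Xi_b$ and $T_b$ for the statistics \eqref{eq:stats} of the $b$th block of $n$ steps. For $y\in\cY^*$, extended to an infinite word by repeating a fixed letter, put
\[
\widehat T_b(y,\hat\tau):=\clip_1\Big(\frac1{10g_k}\sum_{t\ge0,\ \hat\tau_{b-1}\le t<\hat\tau_b}\phi_k(\theta^ty)\Big).
\]
The good set of an input $x$ is
\[
\cG(x):=\Big\{y\in\cY^*:\ \max_{\hat\tau\in\cZ}\sum_{b=1}^K\Xi_b(x)\,\widehat T_b(y,\hat\tau)\ge\frac{\delta K}2\Big\}.
\]

\medskip\noindent\emph{A fixed word is rarely good.}
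Fix $y$ and $\hat\tau$. The variables $\Xi_b(X)$ are independent and satisfy \eqref{eq:subg}, and their coefficients lie in $[-1,1]$. A Chernoff bound and a union bound give
\[
\Prob\big(y\in\cG(X)\big)\le\exp\big(K(5k^{-1/10}-c\delta^2)\big).
\]
The exponent is negative if $k$ is large enough. This proves the second part of \eqref{eq:test}.

\medskip\noindent\emph{The true output is good.}
Let $\tau_b:=|V_1\cdots V_{bn}|$. Split each length as $(|V_i|\wedge2^k)+(|V_i|-2^k)_+$. The function $\log(1+x)$ is concave and subadditive, so \eqref{eq:lengthvar} gives
\begin{equation}\label{eq:logmoment}
\E\log\Big(1+\frac{|\tau_1-\mu|}q\Big)\le k^{1/4}\Big(C\sqrt{\eps_k}+n\,\E\log_+\frac{|V_1|}{2^k}\Big)\le Ck^{1/4}\big(\sqrt{\eps_k}+\eps_k\big)<\beta.
\end{equation}
By the ergodic theorem, the following hold with probability tending to one as $N\to\infty$: the condition \eqref{eq:clock} is satisfied, $|Y|>\tau_K+q+2^k$, and
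\[
\sum_{b=1}^K\Xi_bT_b\ge\frac{3\delta K}4,\qquad\sum_{b=1}^K|\Xi_b|\le CK.
\]
By Lemma~\ref{lem:couple}, this remains true for any initial state.

On this event, choose $\hat\tau\in\cZ$ within $q$ of $\tau$. Each approximate block differs from the true one in at most $2q+2$ positions. Therefore
\[
\big|\widehat T_b(Y,\hat\tau)-T_b\big|\le\frac{2a_k(2q+2)}{10g_k}\le k^{-1/4}.
\]
The score of $\hat\tau$ is thus at least $(3\delta/4-Ck^{-1/4})K\ge\delta K/2$. This proves the first part of \eqref{eq:test}.

\medskip\noindent\emph{Conclusion.}
Given a random code, decode to the unique codeword $x$ with $Y\in\cG(x)$. The codewords that were not sent are independent of $Y$. By \eqref{eq:test}, the error probability tends to zero at every rate below $R$. Applying the data processing inequality for relative entropy to the event $\{Y\in\cG(X)\}$ also gives $I(X;Y)\ge(1-o(1))RN-\log2$.\qed

\section{Failure of Uniform Codes at Infinite Mean}\label{sec:sharp}

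We prove Theorem~\ref{thm:sharp}. In this section the constants are absolute. Let $\kappa>0$ be small, and now let $L$ have the law
\[
\Prob(L=\ell)=\kappa\,\frac{\log^2\ell}{\ell^2}\qquad(\ell\ge3),
\]
with the remaining mass divided equally between $1$ and $2$. Then $\E L^s<\infty$ for all $s<1$. On the letter $x\in\{\pm1\}$, the channel emits $L-1$ independent uniform signs, followed by one sign of mean $\kappa x$.

\subsection{The uniform capacity is zero}
We use the second moment argument familiar from polymers in weak disorder \cite{Com07}. Let $t_i:=|V_1\cdots V_i|$. Let $\widetilde Y$ be $Y$ followed by infinitely many independent uniform signs. Given $X$, the density of $\widetilde Y$ with respect to the uniform law is $\E_t\prod_{i\le N}(1+\kappa X_i\widetilde Y_{t_i})$. With $t'$ an independent copy of $t$, Jensen's inequality gives
\[
I(X;\widetilde Y)\le\log\E\prod_{i,j\le N:\ t_i=t'_j}\big(1+\kappa^2X_iX_j\big).
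\]
The pairs in this product define an increasing partial injection $i\mapsto j$. Such a map has no cycles other than fixed points, so the pairs with $i\ne j$ are the edges of a forest. For uniform $X$, the product over a forest has mean one. Hence
\[
I(X;\widetilde Y)\le\log\E(1+\kappa^2)^M,\qquad M:=\#\{i\ge1:t_i=t_i'\}.
\]

Let $\psi(\xi):=\E[1-\cos(\xi(L-L'))]$, where $L'$ is an independent copy of $L$. The event $\{L=2,L'=1\}$ shows that $\psi(\xi)\ge c$ for $1/2\le\xi\le\pi$. For $0<\xi\le1/2$, the event $\{L'=1,\ 1\le\xi(L-1)\le2\}$ shows that $\psi(\xi)\ge c\kappa\xi\log^2(1/\xi)$. By Fourier inversion,
\[
G:=1+\E M=\frac1\pi\int_0^\pi\frac{d\xi}{\psi(\xi)}\le\frac C\kappa.
\]
The number of returns $M$ is geometric, with return probability $1-1/G$. For small $\kappa$ we have $(1+\kappa^2)(1-1/G)<1$, so $I(X;\widetilde Y)$ is bounded in $N$.

Finally, $I(X;Y)\le I(X;\widetilde Y)+H(|Y|)$, and
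\[
H(|Y|)\le C+2\,\E\log(1+|Y|)\le C+4\log\big(1+N\,\E\sqrt L\big)=O(\log N).
\]

\subsection{The capacity is positive}
Send $K$ independent uniform signs $B_1,\dots,B_K$, each repeated $n:=\lceil100/\kappa^2\rceil$ times. Put $\tau_b:=t_{bn}$, $q:=n/10$, $\mu:=n\,\E(L\wedge n)$ and $\beta:=10^{-4}$. We have
\[
\E(L\wedge n)^2\le4+C\kappa n\log^2n,\qquad n\,\E\log_+(L/n)\le C\kappa\log^2n.
\]
As in \eqref{eq:logmoment}, it follows that $\E\log(1+|\tau_1-\mu|/q)\to0$ as $\kappa\to0$. So for small $\kappa$, the condition \eqref{eq:clock} holds with probability tending to one as $K\to\infty$. Also $\mu\le1.6n$, so \eqref{eq:clock} implies that at most $\beta K$ output blocks are longer than $2n$.

Condition on the message and on lengths that satisfy \eqref{eq:clock}, and take $\hat\tau$ from Lemma~\ref{lem:clocks}. Let $\widehat B_b$ be the sign of the sum of the output over $[\hat\tau_{b-1},\hat\tau_b)$. These windows are disjoint, so the $\widehat B_b$ are conditionally independent. If the $b$th block has length at most $2n$, then $B_b$ times its window sum has mean at least $\kappa n/2\ge5\sqrt n$ and variance at most $3n$. So $\widehat B_b=B_b$ with probability at least $22/25$. It follows that $\sum_bB_b\widehat B_b\ge K/2$ with probability tending to one.

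For an independent message, the same inequality holds for some $\hat\tau\in\cZ$ with probability at most $e^{K/20}e^{-K/8}$, by Hoeffding's inequality. As at the end of Section~\ref{sec:rate}, we conclude that $\Capa\ge(1/8-1/20)/n>0$.\qed

\section{Open Problems}\label{sec:open}

\subsection{The cost of uniform coding}
Theorem~\ref{thm:main} gives no useful numerical comparison between $\Capa_\unif$ and $\Capa$.

\begin{problem}
Among binary memoryless channels that emit words of length at most $\ell$, how small can $\Capa_\unif$ be in terms of $\Capa$ and $\ell$?
\end{problem}

\subsection{A finite criterion with memory}
For memoryless channels, the proof of Theorem~\ref{thm:blind} shows that it is enough to test responses to inputs of length two.

\begin{problem}
Find a structural description, in the spirit of Theorem~\ref{thm:blind}, of the indecomposable finite-state channels of zero capacity.
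\end{problem}

\end{document}
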